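# Provably fast evaporation to a degenerate Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time needed to prepare a degenerate gas limits how often a quantum simulator can be sampled, and for fermions it is still several seconds. We give an explicit evaporation ramp for a trap that is harmonic along one axis and flat along the other two. We prove from the ergodic quantum Boltzmann equation that this ramp reaches any chosen degree of Fermi degeneracy within a stated time and with a stated atom number. The proof includes Pauli blocking and does not assume that the gas is near equilibrium. Starting from $7\times10^6$ atoms of $^{167}$Er at a phase-space density of $5\times10^{-3}$, the ramp yields at least $1.5\times10^5$ atoms within 0.28 s. Their entropy per atom is below that of a harmonically trapped gas at $T/T_F=0.20$. These are bounds within a kinetic model. No experiment or simulation is reported.

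---

Quantum gas experiments destroy their sample each time they measure it. Correlation functions and other many-body observables must be assembled from many repetitions, so the preparation time often decides what can be measured at all. This cost is greatest for fermions, because the Pauli principle suppresses the collisions that cool them.

Preparation times have been shortened by reshaping the trap during evaporation [1, 2] and by better laser cooling. Phelps *et al.* combined the two to make an erbium Bose-Einstein condensate in 800 ms, and a Fermi gas of $1.5\times10^5$ atoms at $T/T_F\approx0.25$ in 4 s [3]. Condensates have since been made in 575 ms [4] and 486 ms [5]. Fermions remain slower. Arrays of up to 128 $^6$Li atoms have been prepared in 3 s cycles [6], and a large unitary $^6$Li gas has been evaporated to $T/T_F=0.16$ in just over 1 s, not counting laser cooling [7]. We know of no sub-second production of a large degenerate Fermi gas. Theoretical treatments of evaporation either take the gas to be in a truncated equilibrium state or integrate the kinetic equation numerically for particular cases [8–13]. Neither approach guarantees the outcome of a fast ramp for general initial conditions.

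In this letter we derive such a guarantee. We find one quantity, built from the atom number and the energy, that grows at least logistically along an explicit ramp. This gives a closed-form upper bound on the cooling time and a lower bound on the number of atoms left, at any target degeneracy. To our knowledge it is the first such bound obtained without an equilibrium ansatz. For erbium, the resulting evaporation time is less than a third of that in Ref. [7], and it leaves 0.7 s of a one-second cycle for loading. The result is theoretical, so the measured records above still stand, and we make no claim about condensates.

We consider identical fermions of mass $m$ with an isotropic, energy-independent elastic cross section $\sigma$. The trap is harmonic with frequency $\omega$ along one axis, and is a box of side $\ell$ along the other two, similar to the hybrid trap of Ref. [14]. Its density of states is $A\epsilon$, with $A=m\ell^2/2\pi\hbar^3\omega$. Atoms with energy above the depth $U$ leave immediately. The number of trapped states is $Z=AU^2/2$, and $U$ and $Z$ are our two control parameters.

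Under the usual assumption of sufficient ergodicity, the occupation $f(\epsilon,t)$ obeys [8–10]

$$
\dot f=K\iint d\epsilon_1d\epsilon_2\,\frac{\min(\epsilon,\epsilon_1,\epsilon_2,\epsilon_3)}{\epsilon}\Big[f_1f_2(1-f_3)(1-f)-ff_3(1-f_1)(1-f_2)\Big]. \tag{1}
$$

Here $f_i=f(\epsilon_i)$, $\epsilon_3=\epsilon_1+\epsilon_2-\epsilon\ge0$, $K=m\sigma/\pi^2\hbar^3$, and $f=0$ above $U$. Changes of trap shape are adiabatic, so the time derivative is taken at fixed $A\epsilon^2$. We require only that the initial occupation lie between 0 and 1 and be a nonincreasing function of energy.

We measure progress by the weighted filling of the trap,

$$
\phi=6\int_0^1x(1-x)f(xU)\,dx=\frac{3(NU-E)}{ZU}, \tag{2}
$$

where $N$ and $E$ are the atom number and total energy. It runs from 0 for an empty trap to 1 for a Fermi sea filled to the rim. Let $R$ be the ratio of $E$ to the ground-state energy of $N$ fermions in the same trap. Every distribution satisfies $R\le\phi^{-1/2}$, so a large filling certifies degeneracy.

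The ramp is specified by a rate $\Gamma$ and a number $\phi_0$ with $0<\phi_0\le\phi(0)$. Define the planned filling $\phi_p(t)$ by

$$
\frac{\phi_p}{1-\phi_p}=\frac{\phi_0}{1-\phi_0}\,e^{\Gamma t}, \tag{3}
$$

and choose continuous controls satisfying

$$
Z(t)=Z_0e^{-3\Gamma t/2},\qquad KU(t)^2\,\chi\big(\phi_p(t)\big)\ge\Gamma, \tag{4}
$$

where

$$
\chi(\phi)=4g^3(1-g)\big(g+\sqrt\phi\big)\,\phi(1-\phi),\qquad
g=1-\frac{(2+\sqrt\phi)(5+4\phi)}{12(1+2\phi)}. \tag{5}
$$

The first condition in Eq. (4) removes states at a fixed exponential rate. The second keeps the gas compressed enough for collisions to follow. No feedback is needed.

**Our main result is that $\phi(t)\ge\phi_p(t)$ at all times.** Choose any target $q$ with $1/2\le q<1$, and suppose that initially $R>q^{-1/2}$. Then the gas first reaches $R=q^{-1/2}$ at a time $t_*$, with an atom number $N_*$, such that

$$
t_*\le\frac1\Gamma\ln\frac{q(1-\phi_0)}{(1-q)\phi_0},\qquad
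N_*\ge\frac45\,Z_0\,\phi_0^{3/2}\,\frac{(1-q)^{3/2}}{q^{1/2}}. \tag{6}
$$

The time bound does not depend on the size of the sample, and it grows only logarithmically as the target approaches the ground state.

The proof, given in the supplemental material, rests on two observations. First, collisions in this trap never create a population inversion. The gas can therefore be written at all times as a mixture of sharp Fermi seas with different edges. Second, $\phi$ has two sources of growth and no source of decay. Lowering the rim raises $\phi$ by discarding empty states, which works well when the edges lie far below the rim. Collisions raise $\phi$ by ejecting atoms, which works well when some edges lie near the rim and there are holes deep in the trap. We show that whenever the first source falls short of logistic growth, the second makes up the difference.

Spin-polarized $^{167}$Er is a natural application, because dipolar scattering gives it an energy-independent cross section at low energy. Theory predicts $\sigma=1.8\times10^{-12}\,\text{cm}^2$, and the measured value is $2.0(5)\times10^{-12}\,\text{cm}^2$ [15]. The former gives $K=820\ \text{s}^{-1}(k_B\,\mu\text{K})^{-2}$.

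We start from a Boltzmann distribution with peak occupation $z=5.1\times10^{-3}$, truncated at $U=4k_BT$, in a trap with $Z_0=1.2\times10^{10}$. It contains $7\times10^6$ atoms and has $\phi(0)>10^{-3}$. Table I lists the ramp for $\Gamma=25\ \text{s}^{-1}$. The initial temperature is 29 µK. For comparison, the 10 s evaporation of Ref. [15] began with $1.5\times10^6$ atoms at 28 µK and $z\approx2\times10^{-3}$.

**Table I.** The ramp for $^{167}$Er, with equality in Eq. (4). The box side $\ell$ is given for the choice $\omega/2\pi=0.5\,\text{kHz}\times\sqrt{U/(k_B\,\mu\text{K})}$.

| $t$ (ms) | $\phi_p$ | $\chi(\phi_p)$ | $U/k_B$ (µK) | $Z$ | $\ell$ (µm) |
|---|---|---|---|---|---|
| 0 | 0.001 | $2.32\times10^{-6}$ | 115 | $1.2\times10^{10}$ | 93 |
| 92 | 0.01 | $2.00\times10^{-5}$ | 39.1 | $3.7\times10^{8}$ | 37 |
| 188 | 0.1 | $3.18\times10^{-4}$ | 9.80 | $1.0\times10^{7}$ | 17 |
| 276 | 1/2 | $6.75\times10^{-3}$ | 2.13 | $3.8\times10^{5}$ | 10 |
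| 304 | 2/3 | $8.58\times10^{-3}$ | 1.89 | $1.3\times10^{5}$ | 6.8 |

Since $T/T_F$ depends on the trap shape, we compare with other work through the entropy per atom. For $q=1/2$, Eq. (6) gives at least $1.5\times10^5$ atoms within 0.28 s. Their entropy is below $1.84\,k_B$ per atom, even after they rethermalize. This corresponds to $T/T_F<0.20$ in a harmonic trap, whereas the gas of Ref. [3] has about $2.25\,k_B$ per atom at the same atom number. For $q=2/3$ we obtain at least $7\times10^4$ atoms within 0.31 s and less than $1.38\,k_B$ per atom, corresponding to $T/T_F<0.15$.

Three conditions separate these bounds from a sub-second experiment.

The first is that the initial state be loaded and compressed within 0.7 s. In Ref. [3], about $4\times10^7$ atoms are captured in 150 ms, laser cooling reaches a phase-space density near 0.05, and the stages preceding the two evaporation ramps take 330 ms. Those figures are for the bosonic isotope, and we have not shown that the fermionic isotope can be loaded fast enough. A smaller load reduces the yield as $N_*\propto N(0)\sqrt z$.

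The second is that Eq. (1) describe the trap. The initial collision rate, $3\times10^3\ \text{s}^{-1}$, is about $\omega/10$, so atoms can escape along the tight axis between collisions. Ergodicity also requires mixing of the in-plane and axial motion, which a wide, smooth box does not provide. A corrugated sheet or a division into smaller cells would be needed. We have also replaced the anisotropic dipolar cross section by its average, and used its low-energy value throughout.

The third is that inelastic loss be small. We estimate peak densities of up to about $10^{15}\,\text{cm}^{-3}$ along the planned ramp. The measured limit $L_3\le3\times10^{-30}\,\text{cm}^6/\text{s}$ [15] then suggests a three-body loss rate of at most a few per second, compared with $\Gamma=25\ \text{s}^{-1}$. That limit was obtained below 1 µK and may not hold early in the ramp. These loss estimates are not part of the proof.

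In conclusion, we have found an evaporation ramp whose duration and yield follow rigorously from the ergodic kinetic equation, from the classical regime to arbitrarily deep Fermi degeneracy. With erbium parameters it matches the atom number of the 4 s sequence of Ref. [3], at lower entropy, after 0.28 s of evaporation. The bound covers the least favorable distribution at every instant, so its constants are probably conservative. Sharpening them, including three-body loss, and testing the ramp in an experiment are the natural next steps.

---

# Supplemental material: Provably fast evaporation to a degenerate Fermi gas

## Additional Kinetic Details

We first show that $f$ remains nonincreasing in energy. Write Eq. (1) as $\dot f=K[(1-f)G-fL]$. With $x_+=\max(x,0)$, the gain term is

$$
G(\epsilon)=\iint d\epsilon_1d\epsilon_2\,f_1f_2\,\big[1-f(\epsilon_1+\epsilon_2-\epsilon)\big]\min\!\Big(1,\frac{\epsilon_1}{\epsilon},\frac{\epsilon_2}{\epsilon},\frac{(\epsilon_1+\epsilon_2-\epsilon)_+}{\epsilon}\Big). \tag{S1}
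$$

If $f$ is nonincreasing, the last two factors are both nonincreasing in $\epsilon$, and hence so is $G$.

For the loss term, fix $\epsilon$ and $\epsilon_3$. As a function of $\epsilon_1$, the trapezoid $\min(\epsilon,\epsilon_3,\epsilon_1,\epsilon+\epsilon_3-\epsilon_1)/(\epsilon\epsilon_3)$ is the probability density of $u\epsilon+v\epsilon_3$, with $u$ and $v$ independent and uniform on $[0,1]$. Therefore

$$
L(\epsilon)=\int d\epsilon_3\,\epsilon_3f_3\int_0^1\!\!\int_0^1du\,dv\,\big[1-f(u\epsilon+v\epsilon_3)\big]\big[1-f\big((1-u)\epsilon+(1-v)\epsilon_3\big)\big]. \tag{S2}
$$

If $f$ is nonincreasing, $L$ is nondecreasing. Random-fraction collision rules of this kind are familiar from Ulam's model of energy redistribution [16]. Here the rule follows from the linear density of states, which is our reason for choosing this trap.

Now use the adiabatic invariant $y=\epsilon\sqrt{A/2}$ as the energy variable. The rim lies at $Y=\sqrt Z$, which decreases, and $K$ is replaced by $\kappa(t)=2K/A$. Let $F$ solve

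$$
\dot F=\kappa\big[(1-F)\,G[f]-F\,L[f]\big],\qquad f=F\,\mathbf 1_{y<Y(t)}, \tag{S3}
$$

on the fixed interval $0<y<Y(0)$. The weights in $G$ and $L$ are at most 1, and all integrals run over bounded ranges. For $0\le F\le1$, the right side of Eq. (S3) is therefore bounded, Lipschitz in $F$ in the supremum norm, and continuous in $t$.

An Euler step of length $h$ replaces $F$ by $F+h\kappa[(1-F)G-FL]$. For $h\kappa(\sup G+\sup L)\le1$, this expression lies in $[0,1]$, is nondecreasing in $F$ and in $G$, and is nonincreasing in $L$. By Eqs. (S1) and (S2), the step maps nonincreasing functions of $y$ to nonincreasing functions. The Euler approximations converge uniformly on every finite time interval to the unique solution. That solution therefore stays in $[0,1]$ and stays nonincreasing.

At each time we may thus define a random variable $b\in[0,1]$ by

$$
\Pr(b>x)=f(xU).
$$

This is the decomposition into sharp Fermi seas. Its moments are $M_n=\langle b^n\rangle=n\int_0^1x^{n-1}f\,dx$, and

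$$
N=ZM_2,\qquad E=\tfrac23ZUM_3,\qquad \phi=3M_2-2M_3. \tag{S4}
$$

## Growth of the Filling

The filling can be written as $\phi=6Y^{-3}\int y(Y-y)_+F\,dy$. Since $\dot Y/Y=-3\Gamma/4$, the motion of the rim contributes $\tfrac34\Gamma\Sigma$ to $\dot\phi$, where

$$
\Sigma=6(M_2-M_3)=6\langle b^2(1-b)\rangle\ge0.
$$

For the collisional contribution we measure energies in units of $U$ and test Eq. (1) against $\psi(x)=(1-x)_+$. Convex test functions of this type are standard in the analysis of the bosonic equation [17]. After symmetrization, a collision $x_1,x_2\to x_3,x_4$ carries the weight

$$
\tfrac12(\psi_3+\psi_4-\psi_1-\psi_2)=\tfrac12\big[(x_3-1)_++(x_4-1)_+\big],
$$

where we used energy conservation and $x_1,x_2\le1$. The two terms contribute equally. When $x_4>1$, we have $f_4=0$, and $x_3$ is the smallest of the four energies. The contribution to $\dot\phi$ is therefore $KU^2J$, with

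$$
J=6\iiint dx_1dx_2dx_3\,f_1f_2(1-f_3)\,x_3\,(x_1+x_2-x_3-1)_+.
$$

Insert independent copies $b_1,b_2,b_3$ of $b$, and integrate over $x_1<b_1$, $x_2<b_2$ and $x_3>b_3$. This gives $J=\langle H(b_1+b_2-1,b_3)\rangle$, where

$$
H(w,a)=\int_a^\infty x(w-x)_+^3\,dx=\frac{(w-a)_+^5}{20}+\frac{a(w-a)_+^4}{4}. \tag{S5}
$$

We have obtained the exact identity

$$
\dot\phi=\tfrac34\Gamma\Sigma+KU^2J. \tag{S6}
$$

Let $D=\phi(1-\phi)-\tfrac34\Sigma$ be the amount by which the first source falls short of logistic growth. The central estimate is

$$
J\ge\chi(\phi)\,D \tag{S7}
$$

for every distribution of $b$ on $[0,1]$. Note that $0<g<1$ in Eq. (5). Indeed, with $r=\sqrt\phi$, the numerator of $g$ is $2-5r+16r^2-4r^3\ge2-5r+12r^2>0$. Since $J\ge0$, we need only treat $D>0$, which implies $0<\phi<1$. We proceed in three steps.

*Pauli blocking.* Define the weight $W(b)=(1-b)^2(1+2b)=1-3b^2+2b^3$. It lies in $[0,1]$ and has mean $1-\phi$. Using $(1-b)(1+2b)\le9/8$ and then $D>0$,

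$$
\langle Wb^2\rangle\le\tfrac{3}{16}\Sigma\le\tfrac14\phi(1-\phi).
$$

As a function of $a^2$, $H(w,a)$ has derivative $-(w-a)_+^3/2$, so it is convex and nonincreasing. Jensen's inequality for the probability weight $W/(1-\phi)$ then gives, for every $w$,

$$
\langle H(w,b)\rangle\ge\langle W(b)H(w,b)\rangle\ge(1-\phi)H(w,a_0),\qquad a_0=\tfrac12\sqrt\phi. \tag{S8}
$$

*Colliding pairs.* Set $k=(3+6\phi)/(5+4\phi)$, so that $g=1-(1+a_0)/2k$. For $k<s\le1$, define

$$
\lambda=1-\frac ks,\qquad p=1-\frac{1+a_0}{2s}=g+(1-g)\lambda.
$$

Equation (S5) becomes

$$
H(2s-1,a_0)=\tfrac85s^5p^5+4a_0s^4p^4\ge s^5\big(\tfrac85p^5+2\sqrt\phi\,p^4\big).
$$

The inequality of arithmetic and geometric means gives

$$
p^n\ge\frac{n^n}{(n-1)^{n-1}}\,g^{n-1}(1-g)\lambda.
$$

We apply it for $n=5$ and $n=4$. The resulting coefficients, $\tfrac85\cdot\tfrac{3125}{256}$ and $2\cdot\tfrac{256}{27}$, both exceed 18. Since $s^5\lambda=s^4(s-k)$,

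$$
H(2s-1,a_0)\ge c\,s^4(s-k)_+,\qquad c=18g^3(1-g)\big(g+\sqrt\phi\big). \tag{S9}
$$

This also holds trivially for $s\le k$. Take $s=(b_1+b_2)/2$, for which $s^4\ge b_1^2b_2^2$. Equations (S8) and (S9) give

$$
J\ge(1-\phi)\,c\,\big\langle b_1^2b_2^2(s-k)\big\rangle=(1-\phi)\,c\,M_2\,(M_3-kM_2). \tag{S10}
$$

*Comparison with the shortfall.* Write $d=M_3-kM_2$. Substituting Eq. (S4) gives

$$
D=\frac{5+4\phi}{2}\,d,\qquad \phi=\frac{9M_2}{5+4\phi}-2d.
$$

Thus $d>0$ and $M_2\ge\phi(5+4\phi)/9$, so $M_2d\ge\tfrac29\phi D$. Equation (S10) becomes

$$
J\ge\tfrac29c\,\phi(1-\phi)D=\chi D,
$$

which proves Eq. (S7).

Finally, let $\Gamma'=\min[\Gamma,KU^2\chi(\phi)]$. Equations (S6) and (S7) imply

$$
\dot\phi\ge\tfrac34\Gamma'\Sigma+KU^2J=\Gamma'\phi(1-\phi)+\big(KU^2J-\Gamma'D\big)\ge\Gamma'\phi(1-\phi). \tag{S11}
$$

The last expression is Lipschitz in $\phi$. By Eqs. (3) and (4), $\phi_p$ solves the corresponding differential equation with equality, and $\phi_p(0)\le\phi(0)$. The comparison theorem for ordinary differential equations gives $\phi(t)\ge\phi_p(t)$.

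## Atom Number and Entropy

The Fermi energy of $N$ atoms is $E_F=U\sqrt{M_2}$, and their ground-state energy is $\tfrac23NE_F$. Hence $R=M_3/M_2^{3/2}$. With $\beta=M_3/M_2\in(0,1]$, Eq. (S4) gives

$$
R^2\phi=P,\qquad P=\beta^2(3-2\beta)\le1. \tag{S12}
$$

It follows that $R\le q^{-1/2}$ once $\phi_p=q$. Since $R$ is continuous, this proves the time bound in Eq. (6).

At $t_*$ we have $M_2=q\beta^2$ and $\phi_p\le\phi=qP$. Equations (3) and (4) then give

$$
Z(t_*)=Z_0\Big(\frac{\phi_0}{1-\phi_0}\,\frac{1-\phi_p}{\phi_p}\Big)^{3/2}\ge Z_0\phi_0^{3/2}\Big(\frac{1-qP}{qP}\Big)^{3/2}.
$$

Set $\xi=1-\beta$ and $\delta=1-P=3\xi^2-2\xi^3$. For $q\ge1/2$ we have $1-qP\ge(1-q)(1+\delta)$. Therefore

$$
N_*=q\beta^2Z(t_*)\ge Z_0\phi_0^{3/2}\,\frac{(1-q)^{3/2}}{q^{1/2}}\cdot\frac{(1+\delta)^{3/2}}{(1-\delta)^{1/2}(1+2\xi)}.
$$

The last factor is at least $(1+2\delta)/(1+2\xi)$, because $(1-\delta)^{-1}\ge1+\delta$. If $\xi\ge1/2$, then $\delta\ge\xi$ and this ratio is at least 1. If $\xi\le1/2$, then $\delta\ge2\xi^2$, and

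$$
1+4\xi^2-\tfrac45(1+2\xi)=4\big(\xi-\tfrac15\big)^2+\tfrac1{25}>0,
$$

so the ratio exceeds $4/5$. This proves the atom-number bound in Eq. (6).

For the initial state $f=ze^{-4x}$ used in the main text, direct integration gives

$$
\phi(0)=\tfrac{3}{32}(2+6e^{-4})\,z=0.198\,z,\qquad N(0)=\tfrac18(1-5e^{-4})\,zZ_0=0.114\,zZ_0.
$$

With $\phi_0=10^{-3}$ and $Z_0=1.2\times10^{10}$, Eq. (6) gives $N_*\ge1.51\times10^5$ for $q=1/2$ and $N_*\ge7.1\times10^4$ for $q=2/3$.

To bound the entropy $S$, let $F_n(\alpha)=-\mathrm{Li}_n(-e^\alpha)$. The grand partition function at temperature $\tau E_F/k_B$ and fugacity $e^\alpha$ satisfies $\ln\Xi=2N\tau^2F_3(\alpha)$. For $\alpha\ge0$, the polylogarithm inversion formula gives $F_3(\alpha)\le\alpha^3/6+\pi^2\alpha/6+e^{-\alpha}$. The Gibbs variational inequality then yields

$$
\frac{S}{Nk_B}\le2\tau^2\Big(\frac{\alpha^3}{6}+\frac{\pi^2\alpha}{6}+e^{-\alpha}\Big)+\frac{2R}{3\tau}-\alpha \tag{S13}
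$$

for all $\tau>0$ and $\alpha\ge0$. This holds for every distribution with the given $N$ and $E$, including the equilibrium one. For $R=\sqrt2$, the choice $(\tau,\alpha)=(1/3,\,2.4)$ gives 1.838. For $R=\sqrt{3/2}$, the choice $(0.23,\,4)$ gives 1.377.

An ideal Fermi gas in a harmonic trap has $F_3(\alpha)=(T_F/T)^3/6$ and $S/Nk_B=4F_4/F_3-\alpha$. At $T/T_F=0.25$, $0.20$ and $0.15$, these relations give $\alpha=3.185$, $4.345$ and $6.174$, and $S/Nk_B=2.25$, $1.85$ and $1.42$. These are the values used for the comparisons in the main text.
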